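\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\claim}[2]{\par\medskip\noindent(#1)\ \emph{#2}\par\medskip\noindent}

\title{Excluding $K_{3,3}$ as an induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct bipartite graphs of arbitrarily large girth, with arbitrarily large complete minors, that contain neither $K_{3,3}$ nor the $5\times5$ grid as an induced minor. We also prove that no even-hole-free layered wheel contains $K_{3,3}$ as an induced minor. This disproves one conjecture of Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht and proves another, and it completes the list of complete bipartite graphs whose exclusion gives a grid theorem for induced minors.
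\end{abstract}

\section{Introduction}

Graphs are finite and simple. A set of vertices is \emph{connected} if it induces a nonempty connected subgraph, and two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{model} of $H$ in $G$ is a family $(X_h:h\in V(H))$ of pairwise disjoint connected subsets of $V(G)$ such that, for distinct $h,h'$, an edge joins $X_h$ and $X_{h'}$ if and only if $hh'\in E(H)$. If there is a model, $H$ is an \emph{induced minor} of $G$. A \emph{hole} is an induced cycle of length at least four. A \emph{theta} consists of two nonadjacent vertices, its \emph{ends}, and three induced paths between them whose interiors are pairwise anticomplete. A graph is \emph{theta-free} if no induced subgraph is a theta.

Every graph of large treewidth has a large grid as a minor~\cite{RS}. For induced minors this fails even in triangle-free graphs, because of the complete bipartite graphs. So one asks what happens when some $K_{p,q}$ is excluded too. In the positive direction:
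\begin{itemize}
\item Korhonen~\cite{K} showed that a graph of bounded degree and large treewidth has a large grid as an induced minor.
\item Dallard, Milani\v{c} and \v{S}torgel~\cite{DMS} showed that, for each $q$, the graphs with no $K_{2,q}$ induced minor have bounded tree-independence number. By Ramsey's theorem, the triangle-free ones have bounded treewidth.
\end{itemize}
In the negative direction:
\begin{itemize}
\item In 2021, Sintiari and Trotignon~\cite{ST} constructed two families of \emph{layered wheels}, both with arbitrarily large complete minors. Those of the first family are theta-free and have large girth. Those of the second have no even hole and no $K_4$ subgraph.
\item In 2024, Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht~\cite{CHKTW} proved that these graphs contain neither $K_{3,4}$ nor the $5\times5$ grid as an induced minor.
\item A recent preprint~\cite{new} shows that, for some fixed $s$, triangle-free graphs with no $K_{s,s}$ and no large wall as an induced minor can even have superpolylogarithmic tree-independence number.
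\end{itemize}

This leaves exactly one complete bipartite graph undecided, namely $K_{3,3}$. The method of~\cite{CHKTW} does not reach it: as is shown there, some theta-free triangle-free graphs, including some layered wheels, do contain $K_{3,3}$ as an induced minor. Section~6 of~\cite{CHKTW} proposes the following two statements.

\begin{conj}\label{conj:ehf}
No even-hole-free layered wheel contains $K_{3,3}$ as an induced minor.
\end{conj}

\begin{conj}\label{conj:k6}
Every triangle-free graph with a $K_6$ minor contains $K_{3,3}$ as an induced minor.
\end{conj}

We will see that the first is true and the second is false. For the first we prove more.

\begin{theorem}\label{thm:ehf}
Every bipartite induced minor of an even-hole-free layered wheel is planar.
\end{theorem}

Conjecture~\ref{conj:k6} has a small counterexample. Subdivide each edge of $K_5$ once, and add a vertex $v$ adjacent to the five original vertices. This graph is bipartite and has a $K_6$ minor. A model of $K_{3,3}$ in it must use $v$, because a subdivision of $K_5$ has no $K_{3,3}$ minor. But every connected set anticomplete to $\{v\}$ is a single vertex of degree two, and such a set cannot belong to a model of $K_{3,3}$.

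One might hope to repair the conjecture by asking for a larger complete minor, or larger girth, or by excluding thetas as well. Our main result is that none of this helps.

\begin{theorem}\label{thm:main}
For all integers $g\ge4$ and $t\ge1$ there is a graph $G$ such that:
\begin{itemize}
\item $G$ is bipartite and theta-free, and has no cycle of length less than $g$;
\item $G$ has a $K_t$ minor, and has at most $(12g+24)^t$ vertices; and
\item $G$ contains neither $K_{3,3}$ nor the $5\times5$ grid as an induced minor.
\end{itemize}
\end{theorem}

For fixed $g$, the treewidth of these graphs is at least logarithmic in their number of vertices. Combining Theorem~\ref{thm:main} with the result of~\cite{DMS}, we obtain:

\begin{cor}
Let $p,q\ge1$ and $k\ge5$. The triangle-free graphs containing neither $K_{p,q}$ nor the $k\times k$ grid as an induced minor have bounded treewidth if and only if $\min(p,q)\le2$.
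\end{cor}

The authors of~\cite{CHKTW} also ask for the complexity of detecting $K_{3,3}$ as an induced minor. We do not answer that question. Theorem~\ref{thm:main} does show that an algorithm cannot rely on finding a large grid whenever the treewidth is large, even for bipartite inputs.

The proofs have three steps.
\begin{itemize}
\item We represent each vertex by a finite set of points on a circle, so that two vertices are nonadjacent just when their sets lie in disjoint arcs. We show that if the sets of adjacent vertices always share a point or alternate at least three times, then a model of $K_{3,3}$ yields a planar drawing of $K_{3,3}$. One side of the bipartition is drawn inside the circle and the other outside.
\item For an even-hole-free layered wheel, one extra layer provides such a representation, with a shared point for every edge.
\item For Theorem~\ref{thm:main} we build the representation first, as a word, and read the graph from it. Adjacent vertices now alternate instead of sharing a point, and this lets us avoid short cycles.
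\end{itemize}
Graphs represented by point sets on a circle in this way are the \emph{polygon-circle graphs} (see~\cite{KK}). Drawing the two colour classes on opposite sides of the circle is familiar from de Fraysseix's work on bipartite circle graphs~\cite{dF}. The idea of repeatedly adding a long path that contains a neighbour of every earlier vertex is due to Sintiari and Trotignon~\cite{ST}; for a related construction, see~\cite{CFHSS}.

\section{Drawing an induced minor on the sphere}

Fix a circle. An \emph{arc} is a nonempty connected proper subset of it. If $S$ is a nonempty finite subset of the circle, the \emph{gaps} of $S$ are the components of its complement. Two such sets $S,T$ are \emph{separated} if there are disjoint arcs, one including $S$ and the other including $T$. Equivalently, $T$ lies in a single gap of $S$. Thus $S,T$ fail to be separated just when they intersect, or there are four distinct points in circular order that belong alternately to $S$ and to $T$.

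A \emph{diagram} of a graph $G$ assigns to each vertex $v$ a nonempty finite subset $S(v)$ of the circle, so that distinct vertices $u,v$ are nonadjacent if and only if $S(u),S(v)$ are separated. For $X\subseteq V(G)$, let $S(X)$ be the union of the sets $S(v)$ with $v\in X$. We will often use the following observation: if $u,v$ are adjacent and an arc includes $S(u)$, then that arc meets $S(v)$.

\begin{lem}\label{lem:sep}
Let $S$ be a diagram of $G$, and let $X,Y\subseteq V(G)$ be connected and anticomplete. Then $S(X),S(Y)$ are separated.
\end{lem}

\begin{proof}
Let $x\in X$. For each $y\in Y$, the set $S(y)$ lies in a single gap of $S(x)$, and by the observation this gap is the same for adjacent members of $Y$. Since $Y$ is connected, $S(Y)$ and $S(x)$ are separated.

Hence, for each $x\in X$, the set $S(x)$ lies in a single gap of $S(Y)$. Again this gap is the same for adjacent members of $X$, and so it includes $S(X)$. Lemma~\ref{lem:sep} follows.
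\end{proof}

For an integer $r\ge2$, a diagram is \emph{$r$-firm} if for every edge $uv$, either $S(u)\cap S(v)\ne\emptyset$, or $S(u)$ meets at least $r$ gaps of $S(v)$. This condition is symmetric in $u,v$, because when two sets are disjoint, each meets the same number of gaps of the other.

\begin{theorem}\label{thm:planar}
Let $G$ have an $r$-firm diagram. Let $H$ be an induced minor of $G$ with a bipartition $(A,B)$ such that $|B|\le r$. Then $H$ is planar.
\end{theorem}

\begin{proof}
Deleting a vertex of degree at most one does not affect planarity, so we may assume that $H$ has minimum degree at least two. Let $S$ be the diagram, and let $(X_h:h\in V(H))$ be a model of $H$.

We choose a point $p_e$ of the circle for each edge $e=ab$ of $H$, where $a\in A$ and $b\in B$. Take adjacent vertices $u\in X_a$ and $v\in X_b$. If $S(u)\cap S(v)\ne\emptyset$, let $p_e$ be a common point. Otherwise $S(u)$ meets at least $r$ gaps of $S(v)$. By Lemma~\ref{lem:sep}, each of the at most $r-1$ sets $S(X_{b'})$ with $b'\in B\setminus\{b\}$ lies in a single gap of $S(v)$. So some gap $J_e$ of $S(v)$ meets $S(u)$ and meets none of these sets; choose $p_e\in J_e\cap S(u)$.

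For $h\in V(H)$, let $T_h$ be the set of points $p_e$ with $e$ incident with $h$.

\claim{1}{If $h,h'$ are distinct and both belong to $A$, or both belong to $B$, then $T_h,T_{h'}$ are separated.}
For $A$ this follows from Lemma~\ref{lem:sep}, since $T_a\subseteq S(X_a)$ for each $a\in A$. Now let $b,b'\in B$ be distinct. By Lemma~\ref{lem:sep} there are disjoint arcs $K\supseteq S(X_b)$ and $K'\supseteq S(X_{b'})$. By symmetry it suffices to show that $p_e\in K$ for each edge $e$ incident with $b$.

This is clear if $p_e$ was chosen as a common point. Otherwise the two ends of $J_e$ are distinct points of $S(X_b)$, and so belong to $K$. They divide the circle into $J_e$ and one other open arc, and $K$ includes one of these two arcs. If $K$ includes the other arc, then $K'\subseteq J_e$, which is impossible since $J_e$ is disjoint from $S(X_{b'})$. So $p_e\in J_e\subseteq K$, and (1) holds.

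\bigskip

Two distinct edges of $H$ have different ends in $A$ or different ends in $B$, so by (1) the points $p_e$ are all distinct. Take two copies of the disc bounded by the circle, and glue them along the circle to form a sphere. In the first disc, the convex hulls of the sets $T_a$ $(a\in A)$ are pairwise disjoint, by (1). Since $|T_a|\ge2$, the hull of $T_a$ contains an interior point of the disc. Place $a$ at such a point, and join it to each point of $T_a$ by a line segment. Do the same for the members of $B$ in the second disc.

For each edge $e$, the two segments ending at $p_e$ form a curve between the ends of $e$, and these curves meet only at common ends. We have drawn $H$ on the sphere, and Theorem~\ref{thm:planar} follows.
\end{proof}

\section{Even-hole-free layered wheels}

An even-hole-free layered wheel~\cite{ST} is built one \emph{layer} at a time. The layers $P_0,P_1,\ldots,P_\ell$ are disjoint induced paths, each ordered from left to right. The layer $P_0$ is a single vertex and has a neighbour in $P_1$, and every later layer has more than one vertex. The construction can always be continued by a further layer, without changing the subgraph induced on the earlier ones.

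The full definition is long, but we use only the following parts of it. For each $i\ge2$, every $u\in V(P_{i-1})$ is given a subpath $\mathrm{Box}(u)$ of $P_i$, and the following hold.
\begin{itemize}
\item[(L1)] $\mathrm{Box}(u)$ contains all the neighbours of $u$ in $P_i$. The boxes occur along $P_i$ in the same order as their owners along $P_{i-1}$, and the boxes of nonadjacent vertices are disjoint.
\item[(L2)] If $x\in V(P_i)$ has a neighbour $v$ in $P_0\cup\cdots\cup P_{i-2}$, then $x$ belongs to exactly one box, say $\mathrm{Box}(u)$, and $u$ is adjacent to $v$.
\item[(L3)] Each $u\in V(P_{i-1})$ has a common neighbour in $P_i$ with each of its neighbours in $P_0\cup\cdots\cup P_{i-1}$. Also, any two neighbours of $u$ in $P_0\cup\cdots\cup P_{i-2}$ have a common neighbour in $P_i$.
\end{itemize}
The common neighbours in (L3) lie in what~\cite{ST} calls the zones of two vertices.

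Let $G_i$ be the subgraph induced on $V(P_0\cup\cdots\cup P_i)$. Place the vertices of $P_i$ on the circle in their order, and for $v\in V(G_{i-1})$ let $S_i(v)$ be the set of neighbours of $v$ in $P_i$.

\begin{lem}\label{lem:ehf}
For each $i\ge1$, $S_i$ is a diagram of $G_{i-1}$, and $S_i(v)\cap S_i(w)\ne\emptyset$ for every edge $vw$ of $G_{i-1}$.
\end{lem}

\begin{proof}
This is true for $i=1$, since $G_0$ has one vertex. Let $i\ge2$, and assume that it is true for $i-1$. Let $v,w\in V(G_{i-1})$ be distinct.

\claim{1}{If $v,w$ are adjacent, then $S_i(v)\cap S_i(w)\ne\emptyset$.}
If one of them belongs to $P_{i-1}$, this is the first part of (L3). If not, they have a common neighbour $u$ in $P_{i-1}$ by the inductive hypothesis, and we apply the second part of (L3) to $u$. So (1) holds.

\bigskip

Since $G_{i-1}$ has no isolated vertex, (1) implies that all the sets $S_i(v)$ are nonempty.

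\claim{2}{If $v,w$ are nonadjacent, then $S_i(v),S_i(w)$ are separated.}
Suppose first that $v\in V(P_{i-1})$. Then $S_i(v)$ lies in $\mathrm{Box}(v)$, and $w$ has no neighbour in $\mathrm{Box}(v)$: this follows from (L1) if $w\in V(P_{i-1})$, and from (L2) otherwise. So the two sets are separated.

We may therefore assume that $v,w\in V(G_{i-2})$. For $x\in S_i(v)\cup S_i(w)$, let $\pi(x)$ be the owner of the unique box containing $x$. By (L1), $\pi$ is nondecreasing from left to right. By (L2), it maps $S_i(v)$ into $S_{i-1}(v)$ and $S_i(w)$ into $S_{i-1}(w)$. These last two sets are separated, by the inductive hypothesis. In particular they are disjoint, so $S_i(v),S_i(w)$ are disjoint. Moreover, four points belonging alternately to $S_i(v)$ and $S_i(w)$ would be mapped to four distinct points belonging alternately to $S_{i-1}(v)$ and $S_{i-1}(w)$, which is impossible. So (2) holds.

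\bigskip

Together, (1) and (2) give Lemma~\ref{lem:ehf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ehf}]
Let the wheel have layers $P_0,\ldots,P_\ell$, and continue the construction by one more layer. By Lemma~\ref{lem:ehf}, $S_{\ell+1}$ is a diagram of the original wheel that is $r$-firm for every $r\ge2$. The result now follows from Theorem~\ref{thm:planar}.
\end{proof}

\section{Adding a layer to a word}

Let $W$ be a nonempty word. Write its letters in order at distinct points of the circle, and for each letter $v$ let $S(v)$ be the set of points where $v$ occurs. Let $G(W)$ be the graph whose vertices are the letters of $W$ and which has $S$ as a diagram. We abbreviate ``a gap of $S(v)$'' to ``a gap of $v$'', and we say that a letter $u$ \emph{meets} a gap if $S(u)$ does. A \emph{factor} of a word is a sequence of consecutive letters in it.

Fix $g\ge4$. We say that $W$ is \emph{good} if:
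\begin{itemize}
\item[(W1)] $W$ is a concatenation of two-letter words of the form $vv$, and every letter occurs at least four times;
\item[(W2)] $G(W)$ is bipartite and has no cycle of length less than $g$;
\item[(W3)] $S$ is a $3$-firm diagram of $G(W)$; and
\item[(W4)] for all distinct letters $a,b,v$, at most one gap of $v$ is met by both $a$ and $b$.
\end{itemize}
Condition (W3) will exclude $K_{3,3}$, and (W4) will exclude thetas.

\begin{lem}\label{lem:layer}
Let $W$ be a good word of length $n$. Then there is a good word $W'$ of length at most $(12g+24)n$, such that $G(W')$ consists of an induced copy of $G(W)$ and an induced path $P$ disjoint from it, and every vertex of $G(W)$ has a neighbour in $P$.
\end{lem}

\begin{proof}
Let $W=w_1\cdots w_n$, and fix a proper $2$-colouring of $G(W)$. Put $j_1=1$. For $1\le i<n$, let $j_{i+1}-j_i$ be the even member of $\{g,g+1\}$ if $w_i,w_{i+1}$ have the same colour, and the odd member otherwise. Let $m=j_n$, and take $m$ \emph{new} letters $p_1,\ldots,p_m$; the letters of $W$ are \emph{old}. We say that $p_{j_i}$ is \emph{anchored} at the $i$th position of $W$, and that $w_i$ is its \emph{anchor}. Define
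\[
L_j=(p_j\,p_j\,p_{j+1}\,p_{j+1})^3\quad(1\le j<m),\qquad
M_{j_i}=(w_i\,w_i\,p_{j_i}\,p_{j_i})^3\quad(1\le i\le n),
\]
where the exponent denotes repetition. Let $M_j$ be empty for the other values of $j$, and let $L_0,L_m$ be empty. Put
\[
W'=M_1L_1M_2L_2\cdots L_{m-1}M_m .
\]
Since $m\le(g+1)n$, the length of $W'$ is $12(m-1)+12n\le(12g+24)n$. Evidently $W'$ satisfies (W1).

Two features of $W'$ will be used. First, deleting the new letters leaves $W$ with each position replaced by six consecutive copies. Second, every occurrence of $p_j$ lies in the factor $F_j=L_{j-1}M_jL_j$, and the only other letters that can occur in $F_j$ are $p_{j-1}$, $p_{j+1}$ and the anchor of $p_j$.

\claim{1}{$G(W')$ is obtained from $G(W)$ by adding an induced path $P$ with vertices $p_1,\ldots,p_m$ in order, and joining each anchored letter to its anchor. Moreover, $W'$ satisfies (W3).}
For old letters $u,v$, the number of gaps of $v$ met by $u$ is the same in $W'$ as in $W$, by the first feature. By the second, $p_j$ is nonadjacent to every letter except possibly $p_{j-1}$, $p_{j+1}$ and its anchor. Finally, $L_j$ shows that $p_{j+1}$ meets at least three gaps of $p_j$, and $M_{j_i}$ shows that $w_i$ meets at least three gaps of $p_{j_i}$. So (1) holds.

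\claim{2}{$W'$ satisfies (W2).}
Colour $P$ alternately, giving $p_1$ the colour opposite to that of $w_1$. By the choice of the numbers $j_i$, every anchored letter has the colour opposite to that of its anchor, so $G(W')$ is bipartite.

Let $C$ be a cycle of $G(W')$ that meets $P$, and take a maximal subpath of $C$ contained in $P$. Both its ends are anchored, and they are distinct, since each vertex of $P$ has at most one old neighbour. So this subpath has length at least $g$. Every other cycle is a cycle of $G(W)$. So (2) holds.

\claim{3}{$W'$ satisfies (W4).}
Suppose that $a,b,v$ are distinct, and that two gaps $J,J'$ of $v$ are each met by both $a$ and $b$.

Assume first that $v=p_j$. Between two consecutive occurrences of $p_j$ in $F_j$, there is either nothing or a single doubled letter. So all but one of the gaps of $p_j$ are met by at most one letter, a contradiction.

Thus $v$ is old. A gap of $v$ that lies between two copies of the same position of $W$ is met by no letter other than the one anchored at that position. Hence $J,J'$ are not of this kind, and so they correspond to two distinct gaps $I,I'$ of $v$ in $W$. An old letter meets $J$ if and only if it meets $I$, and similarly for $J',I'$. Since $W$ satisfies (W4), one of $a,b$ is new, say $a=p_j$.

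Now $a$ meets two gaps of $v$, so it is anchored at an occurrence of $v$ in $W$. The factor $F_j$ contains copies of no other occurrence of $v$, and therefore $I,I'$ are the two gaps on either side of this occurrence. By (W1) for $W$, one of these two gaps is met by no letter in $W$, so $b$ is not old. Thus $b$ is new, and by the same argument it is anchored at an occurrence of $v$ that has $I,I'$ on its two sides. The two occurrences are different, since $a\ne b$. This forces $v$ to occur exactly twice in $W$, contrary to (W1). So (3) holds.

\bigskip

By (1), (2) and (3), $W'$ is good. Every old letter is an anchor, and so has a neighbour in $P$. Lemma~\ref{lem:layer} follows.
\end{proof}

\section{Excluding thetas}

\begin{lem}\label{lem:theta}
If $W$ is good, then $G(W)$ is theta-free.
\end{lem}

\begin{proof}
Suppose that there is an induced theta with ends $a,b$. Let $Q_1,Q_2,Q_3$ be the interiors of its three paths, and let $x_i$ be the neighbour of $a$ in $Q_i$. Let $J$ be the gap of $a$ that includes $S(b)$, and let $K$ be the complementary arc.

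\claim{1}{Each of $S(x_1),S(x_2),S(x_3)$ meets both $K$ and $J$.}
Since $S(a)\subseteq K$ and $x_i$ is adjacent to $a$, the set $S(x_i)$ meets $K$. The set $Y=(Q_i\setminus\{x_i\})\cup\{b\}$ is connected and anticomplete to $\{a\}$, so $S(Y)\subseteq J$ by Lemma~\ref{lem:sep}. Since $x_i$ has a neighbour in $Y$, the set $S(x_i)$ meets $J$. So (1) holds.

\bigskip

Choose $q_i\in S(x_i)\cap K$ for $i=1,2,3$. These points are distinct, and we may assume that $q_2$ lies between $q_1$ and $q_3$ in $K$. One of the two arcs between $q_1$ and $q_3$ contains $q_2$, and the other includes $J$. By (1), both meet $S(x_2)$. Consequently $q_1$ and $q_3$ belong to different gaps of $x_2$, say $J_1$ and $J_3$. Since $Q_1$ and $Q_3$ are connected and anticomplete to $\{x_2\}$, Lemma~\ref{lem:sep} gives $S(Q_1)\subseteq J_1$ and $S(Q_3)\subseteq J_3$.

Each of $a,b$ has a neighbour in $Q_1$ and a neighbour in $Q_3$, so each of them meets both $J_1$ and $J_3$. This contradicts (W4), and Lemma~\ref{lem:theta} follows.
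\end{proof}

\section{The main theorem}

To exclude grids we use a lemma of Chudnovsky, Hatzel, Korhonen, Trotignon and Wiederrecht~\cite{CHKTW}. It states that a graph with the $5\times5$ grid as an induced minor has an induced theta, prism or pyramid. Prisms and pyramids contain triangles, so we have:

\begin{lem}\label{lem:grid}
No theta-free triangle-free graph contains the $5\times5$ grid as an induced minor.
\end{lem}

It remains to assemble the pieces. Here is Theorem~\ref{thm:main} again.

\begin{theorem}
For all integers $g\ge4$ and $t\ge1$ there is a graph $G$ such that:
\begin{itemize}
\item $G$ is bipartite and theta-free, and has no cycle of length less than $g$;
\item $G$ has a $K_t$ minor, and has at most $(12g+24)^t$ vertices; and
\item $G$ contains neither $K_{3,3}$ nor the $5\times5$ grid as an induced minor.
\end{itemize}
\end{theorem}

\begin{proof}
The word $W_1=vvvv$, in a single letter $v$, is good. Apply Lemma~\ref{lem:layer} repeatedly to obtain good words $W_2,\ldots,W_t$, and let $G=G(W_t)$. The first statement follows from (W2) and Lemma~\ref{lem:theta}.

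The vertex $v$ and the $t-1$ added paths give $t$ disjoint connected sets, every two of which are joined by an edge, so $G$ has a $K_t$ minor. The number of vertices of $G$ is at most the length of $W_t$, which is at most $4(12g+24)^{t-1}$. This gives the second statement.

Finally, $G$ has a $3$-firm diagram by (W3). Since $K_{3,3}$ is not planar, Theorem~\ref{thm:planar} shows that it is not an induced minor of $G$. By Lemma~\ref{lem:grid}, neither is the $5\times5$ grid. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
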